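# Diagonalization and embedded eigenvalues of the finite Hilbert transform on arbitrary multi-intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the finite Hilbert transform $\mathcal H:L^2(I_1)\to L^2(I_2)$, where $I_1,I_2$ are finite unions of intervals that may touch or overlap. Using a Riemann-Hilbert problem, we diagonalize the continuous part of $\mathcal H^*\mathcal H$. It is absolutely continuous, and its multiplicity is the number $n$ of common endpoints. For every ordering of the endpoints we then find the largest multiplicity that an eigenvalue in $(0,1)$ can have. It equals $\max(r-n,0)$, where $r$ is an explicit combinatorial invariant. In particular, there are no eigenvalues when $I_1$ and $I_2$ partition an interval, while for other orderings embedded eigenvalues do occur. They survive at only countably many positions of the common endpoints.

## 1 Introduction

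By a *multi-interval* we mean a union of finitely many disjoint, closed, nondegenerate arcs of the circle $\overline{\mathbb R}=\mathbb R\cup\{\infty\}$, other than $\emptyset$ and $\overline{\mathbb R}$. For two multi-intervals $I_1,I_2$, the finite Hilbert transform is
$$
\mathcal H:L^2(I_1)\to L^2(I_2),\qquad (\mathcal Hf)(y)=\frac1\pi\,\mathrm{p.v.}\!\int_{I_1}\frac{f(x)}{x-y}\,dx. \tag{1.1}
$$
We are interested in the spectral decomposition of $T=\mathcal H^*\mathcal H$, which satisfies $0\le T\le1$. Let $m_j$ be the number of components of $I_j$. An endpoint is *double* if it is an endpoint of both sets, and *simple* otherwise. If there are $n$ double endpoints, there are $N=2m_1+2m_2-2n$ simple ones. Two pairs $(I_1,I_2)$ have the same *order type* if an orientation-preserving homeomorphism of $\overline{\mathbb R}$ takes one to the other.

The case $I_1=I_2$ goes back to Koppelman and Pincus [10]. Other arrangements come from tomography with incomplete data. Two overlapping intervals were treated in [1], and a family of separated multi-intervals in [4]. The case in which $I_1,I_2$ partition the whole line was solved in [8]. Two adjacent intervals were studied in [9] by means of a commuting differential operator. For that arrangement, Bertola, Blackstone, Katsevich and Tovbis [2] solved a Riemann-Hilbert problem (RHP), diagonalized $T$ explicitly, and showed that its spectrum is simple and purely absolutely continuous.

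The most general results so far assume that $I_1,I_2$ have disjoint interiors. Bertola, Katsevich and Tovbis [5] proved that the absolutely continuous spectrum then has multiplicity $n$ and that there is no singular continuous spectrum. They also showed that eigenvalues have finite multiplicity and can accumulate only at $0$. If in addition $I_1\cup I_2$ is an interval, it was shown in [3] that there are at most finitely many eigenvalues. Both papers leave open whether embedded eigenvalues exist.

We settle this question for every order type, with overlaps allowed. To state the answer, give each point $x$ that is not an endpoint the *label* $\ell(x)\in\mathbb Z_4$ equal to $0,1,2,3$ according as $x$ lies in neither set, in $I_1$ only, in both sets, or in $I_2$ only. Crossing a simple endpoint from left to right changes the label by $\pm1$. We call this the *sign* of the endpoint.

Regard $\overline{\mathbb R}$ as the boundary of a disc, the upper half-plane. A *diagram* is a finite family of disjoint chords, whose ends are not endpoints, together with a sign on each of the resulting faces. We require that the two faces along each chord have opposite signs, and that each simple endpoint lies on a face of its own sign. The *cost* of a chord with ends $x,y$ is the number of $j\in\{1,2\}$ for which $\chi_{I_j}(x)=\chi_{I_j}(y)$. Diagrams exist, since one can cut off each negative endpoint by a short chord. Let $V$ be the least total cost of a diagram, and put
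$$
r=\tfrac12(m_1+m_2-V). \tag{1.2}
$$
This number depends only on the order type. For arbitrary $I_1,I_2$ we prove the following.

1. **Diagonalization (Theorem 3.3).** The operator $T$ has no singular continuous spectrum. Its absolutely continuous part has multiplicity exactly $n$ on $[0,1]$, and we construct the unitary operator that diagonalizes it.
2. **Multiplicity (Theorem 4.4).** Every eigenvalue in $(0,1)$ has multiplicity at most $r-n$, and also at most $\min(m_1,m_2)-n$.
3. **Sharpness (Theorem 5.2).** If $r>n$, then each number in $(0,1)$ is an eigenvalue of multiplicity exactly $r-n$ for some pair of the same order type. Thus an order type excludes eigenvalues in $(0,1)$ if and only if $r\le n$.
4. **Instability (Theorem 6.1).** If $n\ge1$ and the simple endpoints are fixed, then at most countably many positions of the double endpoints produce an eigenvalue in $(0,1)$.

For disjoint interiors the answer has a closed form. Let $n'$ be the number of gaps of $I_1\cup I_2$ that have $I_1$ on one side and $I_2$ on the other. Then $r-n=(n'-n)/2$, so the spectrum is purely absolutely continuous whenever $n'\le n$ (Corollary 4.5). In particular, the finite set of eigenvalues in [3] is empty. The pair $I_1=[0,1]$, $I_2=[1,2]\cup[3,4]$ also has no eigenvalues, contrary to the expectation in [2, Section 1] that a detached piece produces them. When $I_1\cup I_2$ has three components, there can be infinitely many embedded eigenvalues (Example 5.3). For an individual pair with $r>n\ge1$, we do not give a test for eigenvalues in terms of the numerical values of the endpoints.

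Several of the tools come from earlier work. The use of an RHP, and its continuation in the spectral parameter, follow [2, 4, 5]. Our vector form of the problem is an instance of Halmos's calculus of two projections [7]. Bogatyrev [6] described eigenfunctions of other singular integral equations by branched circular polygons, and we use the same device. Remark 4.6 is a positive commutator argument of the kind found in [12].

Section 2 sets up the RHP and its local solutions, and Section 3 diagonalizes $T$. The bound on multiplicities is proved in Section 4 and shown to be sharp in Section 5. Section 6 treats instability. The points $0$ and $1$ of the spectrum are dealt with in the Appendix.

## 2 The operator $T$ and the RHP

### 2.1 Reduction to a vector RHP

Let $H$ be the Hilbert transform on $\mathbb R$ with the kernel in (1.1), and let
$$
\mathcal Cf(z)=\frac1\pi\int_{\mathbb R}\frac{f(x)}{x-z}\,dx .
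$$
Then $H$ is unitary, $\mathcal H=\chi_{I_2}H\chi_{I_1}$, and the boundary values from the half-planes $\mathbb C_\pm$ are $(\mathcal Cf)_\pm=Hf\pm if$. The functions $\mathcal Cf$ with $f\in L^2$ are exactly those that lie in the Hardy space $\mathbb H^2$ of both half-planes. The unitary action of $SL_2(\mathbb R)$ on $L^2(\mathbb R)$ by Möbius substitutions commutes with $H$ and $\mathcal C$. We therefore assume that $\infty$ is not an endpoint.

Write the spectral parameter as $\cos^2\theta$, with $\theta$ in the strip $\mathcal S=\{0<\Re\theta<\pi/2\}$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb C^2$, and let the dot denote the bilinear product. Put
$$
\mathbf v_1=\begin{bmatrix}\cos\theta\\ \sin\theta\end{bmatrix},\quad
\mathbf v_2=\begin{bmatrix}\sin\theta\\ -\cos\theta\end{bmatrix},\quad
\mathbf u(x)=\begin{cases}\mathbf e_1,&x\in I_1,\\ \mathbf e_2,&x\notin I_1,\end{cases}\quad
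\mathbf v(x)=\begin{cases}\mathbf v_1,&x\in I_2,\\ \mathbf v_2,&x\notin I_2.\end{cases}
$$
The vectors $\mathbf u(x),\mathbf v(x)$ are independent. Define $R(x)$ by $R\mathbf v=\mathbf v$ and $R\mathbf u=-\mathbf u$, so that $R^2=\mathbf 1$ and $\det R=-1$. We consider the jump condition
$$
\Psi_+=R\Psi_-,\qquad\text{equivalently}\qquad \Psi_+-\Psi_-\in\mathbb C\mathbf u,\quad \Psi_++\Psi_-\in\mathbb C\mathbf v. \tag{2.1}
$$
Let $\mathcal E$ be the space of solutions of (2.1) of the form $\Psi=\mathcal C\varphi$, with $\varphi\in L^2(\mathbb R,\mathbb C^2)$.

**Lemma 2.1.**

(a) *The map $\mathcal C\varphi\mapsto\varphi_1$ is a bijection of $\mathcal E$ onto $\ker(T-\cos^2\theta)$.*

(b) *Let $h\in L^2(I_1)$ and $\eta=h/(\sin\theta\cos\theta)$. If $\Psi=\mathcal C\varphi$ satisfies*
$$
\Psi_+=R\Psi_-+i\eta(\mathbf 1+R)\mathbf e_2, \tag{2.2}
$$
*then $f=\varphi_1$ belongs to $L^2(I_1)$ and $(T-\cos^2\theta)f=h$.*

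*Proof.* Condition (2.2) says that $H\varphi\in\mathbb C\mathbf v$ and $\varphi-\eta\mathbf e_2\in\mathbb C\mathbf u$. Hence $f$ vanishes off $I_1$, and $\varphi_2=\eta$ on $I_1$. The function $g=\mathbf v_1\cdot H\varphi$ vanishes off $I_2$, and $H\varphi=g\mathbf v_1$ on $I_2$. Therefore $\mathcal Hf=g\cos\theta$. Also
$$
H^*g=\mathbf v_1\cdot\varphi=f\cos\theta+\varphi_2\sin\theta .
$$
Restricting this to $I_1$ proves (b). If $h=0$ and $f=0$, the same identities give $g=0$ and $\varphi_2=0$. So the map in (a) is well defined and injective.

Conversely, let $Tf=f\cos^2\theta$. Put $g=\mathcal Hf/\cos\theta$, $\varphi_1=f$ and $\varphi_2=(H^*g-f\cos\theta)/\sin\theta$. Then $\varphi_2=0$ on $I_1$, and $\mathbf v_1\cdot H\varphi=g$ vanishes off $I_2$. Since $Hf=g\cos\theta+(\mathbf v_2\cdot H\varphi)\sin\theta$, the function $\mathbf v_2\cdot H\varphi$ vanishes on $I_2$. Thus $\mathcal C\varphi\in\mathcal E$. ∎

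### 2.2 Local solutions near the endpoints

Let $\Psi\in\mathcal E$. Away from the endpoints $R$ is locally constant. By Morera's theorem, the function equal to $\Psi$ in $\mathbb C_+$ and to $R\Psi$ in $\mathbb C_-$ is analytic across $\mathbb R$ there. It is also analytic at $\infty$, where it vanishes. Below, logarithms and powers take their principal values.

Let $c$ be a simple endpoint, and let $R_l,R_r$ be the values of $R$ to its left and right. One of the vectors $\mathbf u,\mathbf v$ does not jump at $c$. It is fixed by $R_lR_r$, and $\det R_lR_r=1$. Hence $R_lR_r=\mathbf 1+2\pi iL$, where $L\ne0$ is nilpotent and its kernel and range are spanned by that vector. The columns of
$$
\Phi_c(z)=\begin{cases}\mathbf 1+L\ln(z-c),&z\in\mathbb C_+,\\ R_r\big(\mathbf 1+L\ln(z-c)\big),&z\in\mathbb C_-\end{cases} \tag{2.3}
$$
satisfy (2.1) near $c$.

Now let $c$ be a double endpoint. According as $I_1,I_2$ lie on opposite sides of $c$ or on the same side, put
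$$
\mu_c=\tfrac1\pi\ln\tan\big(\tfrac\theta2+\tfrac\pi4\big),\ \ \omega_c=\cos\theta
\qquad\text{or}\qquad
\mu_c=\tfrac1\pi\ln\tan\tfrac\theta2,\ \ \omega_c=\sin\theta .
$$
Then $\sinh\pi\mu_c$ equals $\tan\theta$ or $-\cot\theta$, respectively. In both cases
$$
\cosh\pi\mu_c=1/\omega_c,\qquad \mu_c':=d\mu_c/d\theta=1/(\pi\omega_c).
$$
For real $\theta$ the number $\mu_c$ is real and nonzero. For $\Im\theta>0$ we have $0<\Im\mu_c<1/2$.

Let $\zeta=\varepsilon(z-c)$, where $\varepsilon=\pm1$ is chosen so that $\zeta>0$ on $I_1$ near $c$. Define
$$
Y_c^\pm(z)=\varepsilon\omega_c\begin{bmatrix}(-\zeta)^{-1/2\pm i\mu_c}\\ \mp i\,\zeta^{-1/2\pm i\mu_c}\end{bmatrix}. \tag{2.4}
$$
These vectors satisfy (2.1) near $c$. Indeed, the mean of the two boundary values is proportional to $(\sinh\pi\mu_c,-1)^t$ for $\zeta>0$ and to $(1,\sinh\pi\mu_c)^t$ for $\zeta<0$. The jump is proportional to $\mathbf e_2$ for $\zeta<0$. Direct calculation also gives
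$$
\frac{(Y_c^\pm)_+-(Y_c^\pm)_-}{2i}=|x-c|^{-1/2\pm i\mu_c}\,\mathbf e_1\quad(\zeta>0),\qquad
\det(Y_c^+,Y_c^-)=-\frac{2\omega_c\operatorname{sgn}\Im z}{z-c}. \tag{2.5}
$$
In $\mathbb C_+$ we can write
$$
Y_c^\pm=(z-c)^{-1/2\pm i\mu_c}\,\xi^\pm \tag{2.6}
$$
with independent constant vectors $\xi^\pm$. For real $\theta$ they are both real or both imaginary.

For real $\theta$, call a solution of (2.1) *regular* if it is analytic off $\mathbb R$, continues across $\mathbb R$ away from the endpoints as above, and has the local forms
$$
\Psi=\Phi_c\,a\quad(c\text{ simple}),\qquad \Psi=(z-c)\big(a^+Y_c^++a^-Y_c^-\big)\quad(c\text{ double}), \tag{2.7}
$$
with $a,a^\pm$ analytic at $c$. No condition is imposed at $\infty$.

**Lemma 2.2.** *For real $\theta$, the space $\mathcal E$ consists of the regular solutions that are $O(1/z)$ at $\infty$.*

*Proof.* Such solutions lie in $\mathbb H^2$ in both half-planes. Conversely, let $\Psi\in\mathcal E$. Then (2.7) holds with $a,a^\pm$ single-valued and analytic in a punctured disc. They are $O(|z-c|^{-1/2}|\Psi|)$, and $\Psi$ is locally square integrable with respect to area. So they are integrable with respect to area and have at most a simple pole. A pole would contradict $\Psi_+\in L^2(\mathbb R)$. ∎

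For real $\theta$, the involution $\Psi(z)\mapsto\overline{\Psi(\bar z)}$ preserves regular solutions and interchanges $Y_c^+$ and $Y_c^-$. We call its fixed points *real* solutions. They satisfy
$$
\Psi_+=s\,\mathbf v+it\,\mathbf u\quad\text{with } s,t\text{ real},\qquad a^-(z)=\overline{a^+(\bar z)}. \tag{2.8}
$$

## 3 Diagonalization of $T$

### 3.1 The matrix RHP

For a double endpoint $c$, let $\Phi_c$ be the matrix with columns $(z-c)Y_c^+$ and $Y_c^-$. By (2.3) and (2.5), $\operatorname{sgn}(\Im z)\det\Phi_c$ is a nonzero constant at every endpoint.

**Riemann-Hilbert Problem 3.1.** *Find a $2\times2$ matrix $\Gamma(z;\theta)$, analytic and invertible for $z\notin\mathbb R$, such that:*

1. *$\Gamma_+=R\Gamma_-$ away from the endpoints;*
2. *$\Phi_c^{-1}\Gamma$ is analytic and invertible at each endpoint $c$;*
3. *$\Gamma\to\mathbf 1$ as $z\to\infty$ in $\mathbb C_+$.*

**Proposition 3.2.** *There is a set $\Theta$, discrete in $\mathcal S$ and disjoint from $\{\Im\theta>0\}$, such that RHP 3.1 has a solution depending analytically on $\theta\in\mathcal S\setminus\Theta$.*

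*Proof.* We use the following theorem of Malgrange ([11]; see also [13, §I.5]). Suppose a holomorphic vector bundle on $\overline{\mathbb C}\times\mathcal S$ is trivial on $\overline{\mathbb C}\times\{\theta\}$ for one $\theta$. Then this holds for all $\theta$ outside a discrete set. Outside that set, the trivialization that agrees with a given holomorphic frame at $z=\infty$ is holomorphic in $\theta$.

Take the bundle with the following local frames. In $\mathbb C_\pm$ the frame is $\mathbf 1$, and near an endpoint it is $\Phi_c$. Near any other point of $\overline{\mathbb R}$ it is $\mathbf 1$ above the line and $R$ below it. The transition matrices are holomorphic in $(z,\theta)$. The function $\operatorname{sgn}(\Im z)\det$ trivializes the determinant bundle, so the degree is zero.

If the bundle were nontrivial for some $\theta$ with $\Im\theta>0$, the Birkhoff-Grothendieck theorem would give a nonzero section vanishing at $\infty$. Since $0<\Im\mu_c<1/2$, this section would lie in $\mathbb H^2$ in both half-planes. By Lemma 2.1, the nonreal number $\cos^2\theta$ would be an eigenvalue of $T$, which is impossible. The proposition follows. ∎

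### 3.2 Resolution of the identity

For a double endpoint $c$ and $\theta\notin\Theta$, put $B_c=(\Phi_c^{-1}\Gamma)(c)$ and
$$
\Psi_c(z)=\frac{\Gamma(z)B_c^{-1}\mathbf e_1}{z-c},\qquad
\psi_c(x;\theta)=\mathbf e_1\cdot\frac{\Psi_{c,+}(x)-\Psi_{c,-}(x)}{2i}.
$$
Near $c$, the vector $\Psi_c$ equals $Y_c^+$ plus $\Phi_c$ times an analytic vector. Near any other endpoint $c'$ it equals $\Phi_{c'}$ times an analytic vector. By (2.5), the term $|x-c|^{-1/2+i\mu_c}$ occurs in $\psi_c$ and in no other $\psi_{c'}$. So for real $\theta$ the $n$ functions $\psi_c$ are linearly independent on $I_1$.

Call $h$ a *test function* if it is smooth and has compact support in $I_1\cap\mathbb R$ away from the endpoints. For such $h$ define
$$
(Uh)_c(\theta)=\int_{I_1}h(x)\,\psi_c(x;\theta)\,dx .
$$

**Theorem 3.3.** *The operator $T$ has no singular continuous spectrum, and its eigenvalues can accumulate only at $0$ and $1$. The map $U$ extends to a partial isometry of $L^2(I_1)$ onto*
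$$
\bigoplus_{c\ \mathrm{double}}L^2\Big((0,\tfrac\pi2),\ \frac{\mu_c'\,d\theta}{2\pi}\Big).
$$
*Its kernel is the closed span of the eigenfunctions of $T$, and $UT=\cos^2\theta\;U$.*

*Proof.* For a test function $h$, with $\eta$ as in Lemma 2.1, the vector
$$
\Psi(z)=\frac{\Gamma(z)}{2\pi}\int\frac{\eta(y)\,\Gamma_+^{-1}(y)(\mathbf 1+R(y))\mathbf e_2}{y-z}\,dy
$$
satisfies (2.2) and is analytic in $\theta\notin\Theta$. Let $f$ be the first component of $(\Psi_+-\Psi_-)/2i$. If $\Im\theta>0$, then $\Psi$ lies in $\mathbb H^2$ in both half-planes, so $f=(T-\cos^2\theta)^{-1}h$.

Thus $\langle f,h\rangle$ continues analytically across $(0,\pi/2)\setminus\Theta$. By Stone's formula, the spectral measure of $h$ is absolutely continuous outside the countable set $\{0,1\}\cup\cos^2(\Theta\cap\mathbb R)$. Test functions are dense, so the first assertion follows.

Near a double endpoint we have $\Psi=\beta_cY_c^-+O(|z-c|^{1/2-|\Im\mu_c|})$. To find $\beta_c$, consider $\Delta=\operatorname{sgn}(\Im z)\det(\Psi_c,\Psi)$. This function is $O(z^{-2})$ at $\infty$. By (2.5), its only pole is at $c$, with residue $-2\omega_c\beta_c$. Its jump across $\mathbb R$ is
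$$
\det\big(\Psi_{c,+},\,i\eta(\mathbf 1+R)\mathbf e_2\big)=-2\eta\psi_c ,
$$
because on $I_1$ the vector $(\mathbf 1+R)\mathbf e_2$ is parallel to $\mathbf v$ and has second component $2$. The vanishing of the $1/z$ term of $\Delta$ at infinity gives
$$
\beta_c=\frac1{2\pi i\omega_c}\int\eta\psi_c\,dx=\frac{\mu_c'}{i\sin2\theta}\,(Uh)_c . \tag{3.1}
$$

Let $\theta$ tend vertically from above to a point of $(0,\pi/2)\setminus\Theta$. By (2.5),
$$
\Im\langle f,h\rangle=\Im(\cos^2\theta)\,\|f\|^2
=\Im(\cos^2\theta)\Big(\sum_c\frac{|\beta_c|^2}{2\,\Im\mu_c}+O(1)\Big)
\longrightarrow-\sin2\theta\sum_c\frac{|\beta_c|^2}{2\mu_c'} .
$$
Let $P(A)$ be the spectral projection of $T$ for the set $\cos^2(A\setminus\Theta)$, where $A\subset(0,\pi/2)$ is Borel. Stone's formula and (3.1) yield
$$
\|P(A)h\|^2=\sum_c\int_A|(Uh)_c|^2\,\frac{\mu_c'\,d\theta}{2\pi}.
$$
Hence $U$ extends by continuity, and $U^*\chi_AU=P(A)$. In particular, $U^*U$ is the projection onto the absolutely continuous subspace. Expanding $\|UP(A)h-\chi_AUh\|^2$ shows that $UP(A)=\chi_AU$, and so $UT=\cos^2\theta\;U$.

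It remains to show that $U$ is onto. Let $G$ be orthogonal to its range, which is invariant under every $\chi_A$. For each test function $h$ we then have $\sum_c\overline{G_c}\,\mu_c'\,(Uh)_c=0$ for almost every $\theta$. Using a countable dense family of test functions, we get $\sum_c\overline{G_c}\,\mu_c'\,\psi_c\equiv0$ on $I_1$ for almost every $\theta$. Linear independence gives $G=0$. ∎

Interchanging $I_1$ and $I_2$ gives the same result for $\mathcal H\mathcal H^*$.

## 4 Multiplicity of the eigenvalues

From now on $\theta$ is real.

### 4.1 Four tangent circles

Put $p_0=\infty$, $p_1=-\cot\theta$, $p_2=0$, $p_3=\tan\theta$, with indices in $\mathbb Z_4$. These points cut $\overline{\mathbb R}$ into four arcs $d_j=[p_j,p_{j+1}]$. Let $\gamma_j$ be the circle or line through $p_j,p_{j+1}$ orthogonal to $\mathbb R$. Let $D_j$ be the open disc or half-plane bounded by $\gamma_j$ that contains the interior of $d_j$. The $D_j$ are disjoint, $\gamma_j$ touches $\gamma_{j+1}$ at $p_{j+1}$, and $\gamma_j\cap\gamma_{j+2}=\emptyset$.

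For a nonzero real solution $\Psi$, consider $\phi=\Psi_2/\Psi_1$ on $\mathbb C_+$. At a point of label $j$, the slopes of $\mathbf u$ and $\mathbf v$ are $p_j$ and $p_{j+1}$ in some order. By (2.8),
$$
\phi(x)\in\gamma_{\ell(x)}. \tag{4.1}
$$
Where $\Psi_+\neq0$, the value $\phi(x)$ is real exactly when $st=0$. Here and below, $\infty$ counts as a real value.

**Lemma 4.1.** *Let $\dim\mathcal E\ge\nu_0\ge1$. After a Möbius change of the variable $z$, there is a real $\Psi\in\mathcal E$ such that, in $\mathbb C_+$,*
$$
\Psi=z^{-\nu}\big(s_\infty\mathbf v+it_\infty\mathbf u+O(1/z)\big),\qquad \nu\ge\nu_0,\quad s_\infty t_\infty\ne0. \tag{4.2}
$$

*Proof.* For $\Psi,\tilde\Psi\in\mathcal E$, the function $\operatorname{sgn}(\Im z)\det(\Psi,\tilde\Psi)$ has no jump and lies in $\mathbb H^1$ in both half-planes. So it is zero, and all nonzero elements of $\mathcal E$ have the same $\phi$.

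Neither $\chi_{I_1}$ nor $\chi_{I_2}$ is constant, so some two labels $j,j+2$ occur. By (4.1), $\phi$ is not constant. Hence it is nonreal at some point of $\mathbb R$ that is not an endpoint. Move this point to $\infty$.

Let $\mathcal E_k$ consist of the elements of $\mathcal E$ that are $O(z^{-k})$, so that $\mathcal E_1=\mathcal E$. The coefficients of $z^{-k}$ in elements of $\mathcal E_k$ are all proportional. Thus $\mathcal E_{k+1}$ has codimension at most one in $\mathcal E_k$, and $\mathcal E_{\nu_0}\ne0$. This space is invariant under conjugation, so it has a nonzero real element. ∎

We next put $\Psi$ in general position.

**Lemma 4.2.** *Every real regular solution is a limit of real regular solutions with the following properties. The convergence is uniform on compact subsets of $\mathbb C_+\cup\mathbb R$ that contain no endpoint.*

(a) *Away from the endpoints $\Psi\neq0$, and $\phi$ has no critical point with a real value, either in $\mathbb C_+$ or on $\mathbb R$.*

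(b) *Near a simple endpoint $\phi$ is not real, and $\Im\phi$ has the sign of that endpoint.*

(c) *Near a double endpoint, the set where $\phi$ is real is a sequence of nested semicircles in a suitable local coordinate.*

*Proof.* Regular solutions are the sections of a holomorphic vector bundle of rank two over $\mathbb C$, and such a bundle is trivial. Taking real and imaginary parts of a frame, we get real regular solutions $\Xi_1,\dots,\Xi_4$ that span every fibre over $\mathbb C$. Consider
$$
\Psi+\sum_{k=1}^4(\alpha_k+\alpha_{k+4}z)\,\Xi_k,\qquad\alpha\in\mathbb R^8 .
$$
As a function of $\alpha$, its value at a point of $\mathbb C_+$ is a submersion onto $\mathbb C^2$. Its value at a real point other than an endpoint is a submersion onto $\mathbb R\mathbf v+i\mathbb R\mathbf u$.

By the parametric transversality theorem, for almost every $\alpha$ the solution has no zeros away from the endpoints, $\phi$ is transverse to $\overline{\mathbb R}$ in $\mathbb C_+$, and $s,t$ have only simple zeros. This gives (a). For almost every $\alpha$ we also have $La(c)\ne0$ and $a^\pm(c)\ne0$ in (2.7).

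Let $c$ be a simple endpoint between the labels $j$ and $j+1$. Choose $M\in SL_2(\mathbb R)$ with $M(p_{j+1})=\infty$. Then $M\gamma_j$ and $M\gamma_{j+1}$ are vertical lines, the first to the right of the second. By (2.3), $M\phi$ equals $A\ln(z-c)$ plus an analytic function, with $A\neq0$. By (4.1), $A$ is imaginary, and $\Im A<0$ exactly when the label $j$ is on the left of $c$. This gives (b).

At a double endpoint, (2.6) gives a real Möbius map $M$ with $M\phi=(z-c)^{2i\mu_c}a^+/a^-$. Since $|a^+|=|a^-|$ on $\mathbb R$, this equals $e^{i\vartheta}w^{2i\mu_c}$ for some real $\vartheta$ and some real-analytic local coordinate $w$ at $c$. It is real exactly when $\vartheta+2\mu_c\ln|w|\in\pi\mathbb Z$. This gives (c). ∎

### 4.2 Counting zeros

Let $\rho_j$ be a real rational function with simple zeros at the simple endpoints of $I_j$, simple poles at the double endpoints, and no other finite zeros or poles. Choose it positive inside $I_j$ and negative outside. It grows like $z^{2m_j-2n}$ at $\infty$. For a real regular solution, put
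$$
q_1=-\rho_1\,(\mathbf v_1\cdot\Psi)(\mathbf v_2\cdot\Psi),\qquad q_2=\rho_2\,\Psi_1\Psi_2 .
$$
By (2.8), on the real line we have
$$
\Re q_1=|\rho_1|\,t^2\sin\theta\cos\theta\ge0,\qquad \Re q_2=|\rho_2|\,s^2\sin\theta\cos\theta\ge0. \tag{4.3}
$$

**Lemma 4.3.** *Let $\Psi$ satisfy (4.2), and let $\Omega=\{z\in\mathbb C_+:|z|<\varrho\}$ with $\varrho$ large. For every real regular solution close enough to $\Psi$ on the semicircle $|z|=\varrho$, and all small $\epsilon>0$, the function $q_j+\epsilon$ has exactly $m_j-n-\nu$ zeros in $\Omega$.*

*Proof.* Put $\kappa=m_j-n-\nu$. On the semicircle $q_j$ is close, in ratio, to a nonzero constant times $z^{2\kappa}$. So the argument of $q_j+\epsilon$ increases along it by an amount within $\pi$ of $2\pi\kappa$.

By (2.7), $q_j$ is bounded near the double endpoints and is $O(\ln^2|z-c|)$ near the simple ones. By (4.3) and the Phragmén-Lindelöf principle, $\liminf\Re q_j\ge0$ at every endpoint. Hence $\Re(q_j+\epsilon)>0$ on the diameter of $\Omega$, slightly indented at the endpoints. The argument changes there by less than $\pi$. The total change is therefore $2\pi\kappa$. ∎

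### 4.3 The upper bound

Orient each chord of a diagram so that the positive face is on its left. The *type* of a chord from $x$ to $y$ is the number $\tau\in\{0,1,2,3\}$ with
$$
\tau\equiv\ell(y)-\ell(x)-2\pmod 4 .
$$
The cost of the chord is $\min(\tau,4-\tau)$.

**Theorem 4.4.** *If $\cos^2\theta\in(0,1)$ is an eigenvalue of $T$, then its multiplicity is at most $r-n$, and also at most $\min(m_1,m_2)-n$.*

*Proof.* Take $\Psi$ as in Lemma 4.1. It suffices to prove both bounds for $\nu$. Lemma 4.3 gives $\nu\le m_j-n$ at once.

Choose $\varrho$ so large that $\Omega$ has all the endpoints on its diameter and $\phi$ is nonreal on its semicircle. Replace $\Psi$ by a nearby solution from Lemma 4.2. Remove from $\Omega$ a small half-disc around each double endpoint, bounded by a semicircle on which $\phi$ is nonreal. In what remains, the set where $\phi$ is real consists of finitely many disjoint closed curves and arcs. The arcs end on $\mathbb R$ and meet it at right angles.

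Discard the closed curves, regard the arcs as chords, and give each face the sign that $\Im\phi$ has along its boundary. By Lemma 4.2(b), this is a diagram. Along each oriented chord, $\phi$ moves around $\overline{\mathbb R}$ in the increasing direction.

Consider a chord from a point of label $j$ to a point of label $j'$. By (4.1), $\phi$ starts at $p_{j+1}$ or $p_j$, and finishes at $p_{j'}$ or $p_{j'+1}$. In each case call the end *backward* if the second alternative holds. Near a backward end of label $j$, the chord is mapped into $d_j$. Let $b$ be the number of backward ends, and let $k$ be the number of interior points of the chord that are mapped into $\{p_0,\dots,p_3\}$. The chord covers $k+1$ of the arcs $d_i$, so $j'-j-2\equiv k-b\pmod4$. Its cost is therefore at most
$$
|k-b|\le k+b. \tag{4.4}
$$

Each of the $k$ interior points is a zero of $q_1$ or $q_2$. For small $\epsilon$ it gives a nearby zero of $q_1+\epsilon$ or $q_2+\epsilon$ in $\Omega$. We claim that each backward end $x_0$ does so too.

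On the chord near $x_0$, write $\Psi=e^{i\vartheta}\xi$ with $\xi\in\mathbb R^2$. The slope of $\xi$ lies inside $d_{\ell(x_0)}$. Hence $\xi_1\xi_2$ has the sign of $\rho_2(x_0)$, and $(\mathbf v_1\cdot\xi)(\mathbf v_2\cdot\xi)$ has the sign of $\rho_1(x_0)$. There are two cases.

- If $s(x_0)=0$, then $e^{2i\vartheta}\to-1$ at $x_0$, and $q=q_2$ has a simple zero there.
- If $t(x_0)=0$, then $e^{2i\vartheta}\to1$ at $x_0$, and $q=q_1$ has a simple zero there.

In both cases $q/|q|\to-1$ along the chord. The chord is vertical at $x_0$, so $iq'(x_0)<0$. The nearby zero of $q+\epsilon$ is then $x_0+i\epsilon/|q'(x_0)|+O(\epsilon^2)$, which lies in $\Omega$. This proves the claim.

All these zeros are distinct for small $\epsilon$. Summing (4.4) over the chords and applying Lemma 4.3, we get
$$
V\le(m_1-n-\nu)+(m_2-n-\nu).
$$
By (1.2), this says that $\nu\le r-n$. ∎

**Corollary 4.5.** *Suppose that $I_1,I_2$ have disjoint interiors. Then $r=(n+n')/2$. If $n'\le n$, the spectrum of $T$ is $[0,1]$, and it is purely absolutely continuous with multiplicity $n$. This holds whenever $n\ge1$ and $I_1\cup I_2$ has at most two components.*

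*Proof.* Call a gap *plain* if the same set lies on both sides of it. There are $m_1+m_2-n-n'$ plain gaps. The two endpoints of a plain gap have opposite signs, so in any diagram it contains an end of a chord. The label $2$ does not occur, so the cost of a chord equals the number of its ends that have label $0$, or is larger. Hence $V\ge m_1+m_2-n-n'$.

Conversely, cut off the negative endpoint of each plain gap by a short chord, of cost $1$. The remaining negative endpoints come in pairs, at the gaps with $I_1$ on the left and $I_2$ on the right. Cut off each such pair by one chord, of cost $0$. This diagram gives equality, so $r=(n+n')/2$.

The second assertion follows from Theorems 3.3 and 4.4 and Proposition A.1. For the last one, note that $n'\le2$ and that $n+n'$ is even. ∎

**Remark 4.6.** For disjoint interiors, the bound $\nu\le(n'-n)/2$ also has a short direct proof. Let $\Psi=\mathcal C\varphi$ be as in Lemma 4.1, with $f=\varphi_1$ and $g=\mathbf v_1\cdot H\varphi$. On the real line,
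$$
\Re\big[\Psi_1\,(\mathbf v_1\cdot\Psi)\big]_+=(g^2-f^2)\cos\theta .
$$
Let $\rho$ be a real rational function with simple poles at the double endpoints and one simple zero in each of the $n'$ gaps that are not plain. It has opposite signs on $I_1$ and $I_2$. By (2.7), $\rho\,\Psi_1(\mathbf v_1\cdot\Psi)$ is bounded near the double endpoints. If $\nu>(n'-n)/2$, it is also $O(z^{-2})$. Cauchy's theorem then gives $\int|\rho|(f^2+g^2)\,dx=0$, a contradiction.

## 5 Construction of eigenfunctions

We now reverse the argument of Section 4. From a diagram of least cost we build a map $\phi$, and from $\phi$ we build eigenfunctions.

### 5.1 Reduced diagrams

**Lemma 5.1.** *Some diagram of cost $V$ has no chord of type $3$.*

*Proof.* Among the diagrams of cost $V$, take one with the fewest chords of type $3$. Suppose it has such a chord, from $x$ to $y$, and let $K$ be the positive face along it. Only differences of labels matter, so assume $\ell(x)=0$ and $\ell(y)=1$.

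Suppose first that the label $2$ or $3$ occurs on $\partial K\cap\overline{\mathbb R}$. Take two close points $x'<y'$ there with that label. Replace the chord by one from $x$ to $y'$ and one from $x'$ to $y$. This gives a diagram in which $(x',y')$ lies on a negative face. The new chords have types $0$ and $1$ in some order, which contradicts our choice.

So only the labels $0$ and $1$ occur on $\partial K$. The arc of $\partial K\cap\overline{\mathbb R}$ that starts at $y$ contains no endpoint, since a positive simple endpoint or a double endpoint would change the label to $2$ or $3$. It therefore ends at a point $x'$ of label $1$, where another chord starts. Let $y'$ be the end of that chord, and replace the two chords by a single one from $x$ to $y'$.

If $\ell(y')=0$, the cost $1+1$ is replaced by $2$, and a chord of type $3$ disappears. If $\ell(y')=1$, the cost $1+2$ is replaced by $1$. Both cases contradict our choice. ∎

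### 5.2 A circular polygon

Fix a diagram as in Lemma 5.1, with $k$ chords. The cost of each chord equals its type. Around every double endpoint add an infinite sequence of nested chords shrinking to it, and extend the signs alternately. The added chords have type $0$.

Divide the boundaries of the faces into labelled edges. The endpoints and the ends of the chords cut $\overline{\mathbb R}$ into *outer edges*, labelled by $\ell$. A chord of type $\tau$ that starts at the label $j$ is cut into $\tau+1$ edges, labelled $j+1,\dots,j+\tau+1$ in order.

Going counterclockwise around a positive face, the label increases by $1$ at every vertex. Around a negative face it decreases by $1$. So each face $K$ has $4\delta_K$ edges for some integer $\delta_K\ge1$. The faces between two added chords have $\delta_K=1$.

To compute $B=\sum_K(\delta_K-1)$, discard everything cut off by the outermost added chords. There remain $k+1$ faces. They have $N+n+2k$ outer edges and $n$ edges on added chords. They also have $k+V$ edges on the original chords, each counted twice. Hence $4\sum\delta_K=N+2n+4k+2V$ for these faces, and
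$$
B=\tfrac12(m_1+m_2+V)-1,\qquad \tfrac N2-B-1=r-n. \tag{5.1}
$$
In particular, $r$ is an integer.

For a face $K$ of sign $\pm$, take a $\delta_K$-sheeted covering $\phi$ of the closed half-plane $\overline{\mathbb C}_\pm$ by a closed disc. Let it be branched only over one nonreal point outside all the $\overline{D_j}$. Identify the disc with $K$ so that each edge of label $j$ is mapped onto $d_j$. Next to each such edge lies one copy of the half-disc $D_j\cap\overline{\mathbb C}_\pm$. Remove this copy if the edge is outer, and keep it otherwise. Then glue the pieces along the chords, identifying points with equal values of $\phi$.

The result is a surface $\Pi$ with a map $\phi:\Pi\to\overline{\mathbb C}$, which gives it a complex structure. It is homeomorphic to the closed disc with the double endpoints removed, and its boundary carries the original labels. It has the following properties.

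1. The map $\phi$ has $B$ interior critical points, counted with multiplicity. There are none on the chords, where two half-planes are glued along their common boundary.
2. Near a boundary point of label $j$, including an end of a chord, $\phi$ is injective. It maps the boundary into $\gamma_j$ and the interior into the complement of $\overline{D_j}$.
3. A neighbourhood of a simple endpoint is mapped onto a cusp between two tangent circles. There $M\phi=\ln w$, where $M$ is a Möbius map and $w$ ranges over a punctured half-disc.
4. The faces nested around a double endpoint form one half of the universal cover of an annulus $\overline{\mathbb C}\setminus(D_j\cup D_{j+2})$. There $M\phi=w^{i\sigma}$ with real $\sigma\ne0$, where $M$ and $w$ are as in property 3.

Using $w$ as a coordinate at each endpoint, we complete $\Pi$ to a compact bordered Riemann surface homeomorphic to a closed disc. By the uniformization theorem it is conformally equivalent to $\overline{\mathbb C}_+$. Choose the equivalence so that $\infty$ is not an endpoint. By reflection, each $w$ is an analytic function of $z$ with nonzero derivative at its endpoint. The labels on $\overline{\mathbb R}$ now define a new pair $(I_1,I_2)$ of the original order type.

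### 5.3 Sharpness of the bound

**Theorem 5.2.** *Let an order type satisfy $r>n$, and let $\theta\in(0,\pi/2)$. Then some pair $(I_1,I_2)$ of this order type has $\cos^2\theta$ as an eigenvalue of $T$ with multiplicity exactly $r-n$.*

*Proof.* Take the pair and the map $\phi$ just constructed. Let $z_1,\dots,z_B\in\mathbb C_+$ be the critical points of $\phi$, and put
$$
W(z)=\pm i\,\frac{\prod_{k=1}^B(z-z_k)(z-\bar z_k)}{\prod_{c\ \mathrm{simple}}(z-c)},\qquad
\Psi=\sqrt{\frac{W}{\phi'}}\begin{bmatrix}1\\ \phi\end{bmatrix}.
$$
The parity of the label changes exactly at the simple endpoints. So we can choose the sign to make $W/i$ positive on odd labels and negative on even ones. In $\mathbb C_+$ the function $W/\phi'$ is analytic, and its only zeros are double zeros at the poles of $\phi$. Hence $\Psi$ is analytic in $\mathbb C_+$.

We check the boundary values. On the label $3$, property 2 shows that $\phi$ moves up the line $\Re\phi=\tan\theta$. On the label $0$ it moves down the line $\Re\phi=-\cot\theta$. In both cases $W/\phi'>0$. So $\Psi_1$ is real, and
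$$
\Re\Psi_+\in\mathbb R\mathbf v,\qquad\Im\Psi_+\in\mathbb R\mathbf u. \tag{5.2}
$$
On the labels $1$ and $2$, use $\hat\phi=-1/\phi$ instead. This substitution takes $D_1$ to $D_3$ and $D_2$ to $D_0$. We have $\Psi_2^2=W/\hat\phi'>0$ and $\Psi_1=-\hat\phi\,\Psi_2$, and (5.2) follows again.

Replacing $\phi$ by $M\phi$ multiplies $\Psi$ by a constant invertible matrix. Properties 3 and 4 therefore give $\Psi=O(\ln|z-c|)$ at the simple endpoints and $\Psi=O(|z-c|^{1/2})$ at the double ones. At infinity, choosing $M$ with $M\phi(\infty)$ finite, we have $|(M\phi)'|\asymp|z|^{-2}$. By (5.1),
$$
\Psi=O(z^{B+1-N/2})=O(z^{-(r-n)}).
$$
Thus $z^j\Psi\in\mathbb H^2(\mathbb C_+)$ for $0\le j<r-n$. Extend these functions to $\mathbb C_-$ by complex conjugation. By (5.2), they become $r-n$ linearly independent elements of $\mathcal E$. Lemma 2.1 and Theorem 4.4 finish the proof. ∎

By Corollary 4.5, touching sets with disjoint interiors can have eigenvalues only if their union has at least three components. Three are enough.

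**Example 5.3.** Let $I_1=[-3,-2]\cup[0,1]$ and $I_2=-I_1$, so that $n=1$ and $n'=3$. Then $T=S^2$, where $S$ is the self-adjoint operator on $L^2(I_1)$ with kernel $1/(\pi(x+y))$.

The block of $S$ on $[0,1]$ is nonnegative, and the other blocks have bounded kernels. So the negative spectrum of $S$ is discrete. The quadratic form of $S$ is negative definite on $L^2([-3,-2])$, so $S$ has infinitely many negative eigenvalues. Hence $T$ has infinitely many eigenvalues embedded in its absolutely continuous spectrum $[0,1]$. By Theorem 4.4, all of them are simple.

## 6 Instability of embedded eigenvalues

**Theorem 6.1.** *Fix an order type with $n\ge1$, and fix the simple endpoints. The set of positions $\mathbf c=(c_1,\dots,c_n)$ of the double endpoints for which $T$ has an eigenvalue in $(0,1)$ is at most countable.*

*Proof.* Suppose the set is uncountable. We may assume that each $c_j$ stays near the centre of a fixed disc which contains no other endpoint.

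For each such $\mathbf c$, choose $\theta$ and a real $\Psi=\mathcal C\varphi\in\mathcal E$ with $\|\varphi\|=1$. We may assume that $a^\pm(c_j)\ne0$ in (2.7) for every $j$. Indeed, by (2.8) these two numbers vanish together, and if they do we can divide $\Psi$ by $z-c_j$.

The data consisting of $\mathbf c$, $\theta$, $\varphi\in L^2$ and the functions $a^\pm$ on the fixed discs lie in a separable metric space. An uncountable subset of such a space has a point that is not isolated. So a sequence of data, which we mark with tildes, converges to one of the data, with
$$
0<\epsilon:=\max_j|\tilde c_j-c_j|\to0 .
$$

The function $\Delta=\operatorname{sgn}(\Im z)\det(\Psi,\tilde\Psi)$ lies in $\mathbb H^1$ in both half-planes. It is therefore the Cauchy integral of its jump
$$
J=2\det(H\varphi,H\tilde\varphi)-2\det(\varphi,\tilde\varphi),
$$
and $\int J\,dx=0$. Outside the intervals between $c_j$ and $\tilde c_j$, the vectors $\varphi,\tilde\varphi$ are parallel, and $\tilde{\mathbf v}$ is $\mathbf v$ rotated by $\tilde\theta-\theta$. On those intervals, $\Psi_+$ and $\tilde\Psi_+$ are $O(\epsilon^{1/2})$ by (2.7). Hence
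$$
J=2\tan(\tilde\theta-\theta)\,H\varphi\cdot H\tilde\varphi+J_0,\qquad\|J_0\|_{L^1}=O(\epsilon^2).
$$
Since $\int H\varphi\cdot H\tilde\varphi\,dx\to1$, we get $\tilde\theta-\theta=O(\epsilon^2)$. It follows that $\|J\|_{L^1}=O(\epsilon^2)$, and so
$$
|\Delta(z)|\le C\epsilon^2/\Im z,\qquad z\in\mathbb C_+. \tag{6.1}
$$

Pass to a subsequence along which $\tilde c-c=\sigma\epsilon$ for one double endpoint $c$ and a fixed sign $\sigma$. Write $\mu=\mu_c$, and note that $(\tilde\mu-\mu)\ln\epsilon\to0$. For fixed $w\in\mathbb C_+$, formulas (2.6) and (2.7) give
$$
\frac{\Delta(c+\epsilon w)}{\epsilon}\longrightarrow
A\Big[w^{\frac12+i\mu}(w-\sigma)^{\frac12-i\mu}-w^{\frac12-i\mu}(w-\sigma)^{\frac12+i\mu}\Big],
$$
where $A=a^+(c)\,a^-(c)\det(\xi^+,\xi^-)\ne0$. As $w\to i\infty$, the bracket tends to $2i\mu\sigma\ne0$. But by (6.1) the limit function is bounded by $C/\Im w$. This is a contradiction. ∎

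## Appendix A. The points $0$ and $1$

**Proposition A.1.** *The number $0$ is an eigenvalue of $T$ if and only if $I_2\subsetneq I_1$. The number $1$ is an eigenvalue if and only if $I_1\cup I_2=\overline{\mathbb R}$ and the interiors of $I_1,I_2$ intersect. When they occur, these eigenvalues have infinite multiplicity.*

*Proof.* Replacing $I_2$ by the closure of its complement replaces $T$ by $1-T$. So it suffices to treat the point $0$.

Let $f$ be real with $\mathcal Hf=0$, and put $F=\mathcal Cf$. Then $F_+$ is imaginary on $I_2$ and real off $I_1$. If $I_2\not\subset I_1$, then $F_+$ vanishes on an interval, so $F=0$. If $I_2=I_1$, then $F^2\in\mathbb H^1$ has real boundary values, and again $F=0$.

Now let $I_2\subsetneq I_1$. Let $Q$ be a real polynomial of degree $2m_2$ that is negative exactly inside $I_2$. Take a real test function $h$ supported in $I_1\setminus I_2$ whose first $m_2$ moments vanish. Then $F=\sqrt Q\,\mathcal Ch$ lies in $\mathbb H^2(\mathbb C_+)$, and $F_+$ is imaginary on $I_2$ and real off $I_1$. Hence $\Im F_+\in\ker\mathcal H$. The map $h\mapsto\Im F_+$ is injective, so the kernel is infinite dimensional. ∎
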